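\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=30truemm]{geometry}

\title[Global generalized canonical bundle formula]{On generalized canonical bundle formula over arbitrary complex analytic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exam}[thm]{Example}
\newtheorem{stepA}{Step}
\newtheorem{stepB}{Step}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
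\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We prove the generalized canonical bundle formula over an arbitrary complex analytic base, without shrinking the base. The moduli b-divisor descends to a distinguished model whose formation commutes with restriction to open subsets. We also bound the denominators of the moduli b-divisor and decompose it into finitely many nef b-Cartier parts when the nef part has such a decomposition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec--intro}

In this paper we remove the shrinking of the base from the generalized canonical bundle formula in the complex analytic setting, and we control the denominators of the moduli part uniformly over the base.

The canonical bundle formula attaches a discriminant part and a moduli part to a fibration with relatively trivial log canonical divisor. Its main assertion is that the moduli part comes from a nef divisor on one model of the base. This goes back to Kawamata \cite{kawamata}, Ambro \cite{ambro}, and Fujino--Gongyo \cite{fg}. Filipazzi \cite{filipazzi} proved it for the generalized pairs of Birkar--Zhang \cite{bz}; for real coefficients, see \cite{chlx}. In the analytic category, Hacon--P\u{a}un \cite{hp} treated projective morphisms between compact K\"ahler varieties.

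For non-compact bases, the closest result is due to Hashizume \cite[Theorem 1.1]{has}. There, the varieties are projective over a complex analytic space $S$, and the formula holds after $S$ is replaced with a neighborhood of a Stein compact subset. The model that carries the moduli part depends on this subset. We show that neither the shrinking nor the projectivity over $S$ is needed. As in \cite{has}, the fibration itself is projective, and nefness is tested on compact curves.

\begin{thm}\label{thm--main}
Let $Z\to S$ be any morphism from a normal analytic variety to a complex analytic space. Let $f\colon (X,B+M)\to Z$ be a generalized lc-trivial fibration over $S$ with the nef part $\bM$, such that $B$ is effective over a dense Zariski open subset of $Z$. Denote its discriminant and moduli b-divisors by $\bG$ and $\bN$. Then the following hold over the whole of $S$.
\begin{enumerate}[{\rm (i)}]
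\item $\bN$ is $\RR$-b-Cartier and b-nef$/S$. Hence $(Z,\bG_Z+\bN_Z)$ is a generalized sub-pair over $S$. It is generalized lc (resp.~generalized klt) whenever $(X,B+M)$ is.
\item There is a unique proper bimeromorphic morphism $\tau\colon Z^c\to Z$ such that $Z^c$ has canonical singularities, $\bN$ descends to $Z^c$, and, locally on $Z$, the divisor $K_{Z^c}+t\bN_{Z^c}$ is $\tau$-ample for $t\gg0$. For every open subset $U\subset Z$, the fibration over $U$ has the moduli b-divisor $\bN|_U$ and the model $\tau^{-1}(U)$.
\item If $\bM$ is a finite $\RR_{>0}$-linear combination of b-nef$/S$ b-Cartier b-divisors, then $\bN$ is also such a combination.
\end{enumerate}
\end{thm}

We compare Theorem \ref{thm--main} with earlier results. It contains \cite[Theorem 1.1]{has}, whose case of a single point is an input to our proof. In that theorem, the summands in (iii) are only required to be $\QQ$-b-Cartier. Near a compact set this makes no difference, but globally that form of the statement is false (Example \ref{exam--nqc}). When $\bM=0$ and the coefficients are rational, b-semiampleness over analytic bases is obtained in \cite[Theorem 7.3]{bfmt} and \cite{hls} by comparison with an algebraic family of fibers. For generalized pairs, $\bN$ is not determined by the family of general fibers, as Example \ref{exam--nqc} also shows.

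There are three obstacles to passing from the local formula to the global one. The first is that being b-Cartier is not a local property. Even on $\PP^3$, a b-divisor can descend to a model near every point without descending to any global model (Example \ref{exam--nonnef}). We prove that relative nefness rules this out.

\begin{thm}[see Theorem \ref{thm--glue}]\label{thm--glue-intro}
Let $Z=\bigcup_iU_i$ be an open covering of a normal analytic variety. For each $i$, let $\bD_i$ be a b-nef$/U_i$ $\RR$-b-Cartier b-divisor on $U_i$, and suppose that these b-divisors agree on the overlaps. Then there is a canonically determined proper bimeromorphic morphism $Z^c\to Z$ such that every $\bD_i$ descends to the inverse image of $U_i$.
\end{thm}

The proof uses the minimal model program (MMP) for $K+t\bD_i$ with $t\gg0$. For Cartier nef parts, this device comes from \cite[Lemma 4.4]{bz}; see also \cite{birkar-vol}. For arbitrary real nef parts we need an extra estimate on extremal curves, modeled on Shokurov's polytope argument (see \cite[Section 3]{birkar-mm2}). When all $\bD_i$ vanish, $Z^c$ is the canonicalization of \cite[Theorem 1.16]{fujino}.

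The second obstacle is nefness on a compact curve when $Z\to S$ is not projective. We blow up points until the curve can be contracted, and then work over the contracted space. The third obstacle is that $f$ may have infinitely many degenerate fibers, so (iii) requires bounds that are uniform in these fibers. One of them is the following.

\begin{thm}\label{thm--index}
For integers $d\geq0$ and $p,v>0$, there is a positive integer $q=q(d,p,v)$ with the following property. In Theorem \ref{thm--main}, suppose that
\begin{itemize}
\item a general fiber $F$ of $f$ has dimension $d$, and $(A^d\cdot F)\leq v$ for some $f$-ample line bundle $A$,
\item $p\bM$ is b-Cartier, and
\item $p(K_X+B+M-f^*D)\sim0$, where $D$ is the divisor used to define $\bN$.
\end{itemize}
Then $q\bN_{Z^c}$ is Cartier, and $K_{Z^c}+(2q\dim Z+1)\bN_{Z^c}$ is ample over a neighborhood of every point of $Z$.
\end{thm}

In the algebraic setting, bounds of this kind for polarized fibers appear in \cite[Lemma 7.4]{birkar-vol}, \cite{bh}, \cite{zhu}, and \cite{bie}. For projective pairs without nef part, a bound that needs no polarization is given in \cite{openai}. With a nef part, the dependence on $v$ cannot be removed (Example \ref{exam--elliptic}). Our proof combines Filipazzi's reduction to Mori fiber spaces \cite{filipazzi}, the Fano type case \cite{fm,has}, and the monodromy argument of Fujino--Mori \cite{fujino-mori}. The other ingredient of (iii) is Theorem \ref{thm--polytope}, an analog for analytic generalized pairs of the uniform polytopes of Han--Liu--Xue \cite{hlx}.

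In general, no model to which $\bN$ descends is projective over $Z$ (Example \ref{exam--nonproj}). We do not know whether a projective one exists under the hypothesis of (iii).

The paper is organized as follows. Section \ref{sec--prelim} fixes conventions and states the results that we quote. Section \ref{sec--canonical} constructs the model $Z^c$. Section \ref{sec--cbf} proves Theorem \ref{thm--main} (i) and (ii). Section \ref{sec--denom} proves Theorem \ref{thm--index} and Theorem \ref{thm--main} (iii). Section \ref{sec--examples} contains the examples.

\section{Preliminaries}\label{sec--prelim}

We follow the terminology of \cite{fujino} and \cite{has}. Disconnected open subsets are treated one component at a time.

\subsection{Divisors and morphisms}

The following conventions matter on non-compact spaces.
\begin{itemize}
\item Divisors are locally finite sums, and being $\QQ$-Cartier or $\RR$-Cartier is a local condition. Thus a $\QQ$-Cartier divisor need not have a Cartier multiple. We write $D\sim0$ if $D$ is principal, and $D\sim_\RR0$ if $D$ is a finite $\RR$-linear combination of principal divisors.
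\item A morphism is {\em projective} if it is proper and has a relatively ample line bundle. A {\em contraction} is a projective surjective morphism of normal analytic varieties with connected fibers.
\item Given any morphism $Y\to S$, an $\RR$-Cartier divisor on $Y$ is {\em nef over $S$} if it has non-negative degree on every compact curve mapped to a point of $S$.
\item A {\em model} of $Z$ is a proper bimeromorphic morphism $Y\to Z$ with $Y$ normal. Smooth models exist. Over a relatively compact open subset of $Z$, every model is dominated by a smooth projective one (\cite{bm}, \cite{hironaka}). In particular, every compact curve in $Z$ is the image of a compact curve in $Y$.
\item A {\em b-divisor} $\bD$ on $Z$ is a family of $\RR$-divisors $\bD_Y$ on the models of $Z$, compatible with push-forward. It {\em descends} to $Y$ if $\bD_Y$ is $\RR$-Cartier and the traces on all models of $Y$ are its pullbacks. We then write $\bD=\overline{\bD_Y}$ and call $\bD$ {\em $\RR$-b-Cartier}. It is {\em b-Cartier}, {\em $\QQ$-b-Cartier}, or {\em b-nef$/S$} if such a trace can be chosen Cartier, $\QQ$-Cartier, or nef over $S$. Its restriction $\bD|_U$ to an open subset is defined by restricting $\bD_Y$.
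\item The canonical sheaf of $Z$ may have no global meromorphic section. We therefore also allow formal sums $a\bK+\bD$, where $\bK$ stands for the canonical b-divisor. Over a Stein open subset, a meromorphic form of top degree turns such a sum into a b-divisor, and another form changes $\bK$ by a principal b-divisor. Hence descent, the Cartier property (for $a\in\ZZ$), and the Chern class of an $\RR$-Cartier trace are well defined.
\end{itemize}

We use the MMP only near one fiber. The next theorem collects results of \cite[Theorems 1.7 and 1.17, Sections 4 and 6--9]{fujino}.

\begin{thm}\label{thm--mmp}
Let $\pi\colon Y\to T$ be a contraction, $o\in T$ a point, and $(Y,\Theta)$ a klt pair. Each of the following holds after shrinking $T$ around $o$.
\begin{enumerate}[{\rm (a)}]
\item An $\RR$-Cartier divisor that is ample on $\pi^{-1}(o)$ is $\pi$-ample.
\item Let $Y$ be $\QQ$-factorial over $o$. If $K_Y+\Theta$ is not $\pi$-pseudo-effective, some $(K_Y+\Theta)$-MMP over $T$ ends with a Mori fiber space. If it is $\pi$-pseudo-effective and $\Theta$ is $\pi$-big, some such MMP makes $K_Y+\Theta$ nef over $o$.
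\item If $\Theta$ is $\pi$-big and $K_Y+\Theta$ is nef over $o$, then $K_Y+\Theta$ is $\pi$-semi-ample.
\item Every $(K_Y+\Theta)$-negative extremal ray over $o$ is spanned by a curve $C$ with $-(K_Y+\Theta)\cdot C\leq2\dim Y$.
\item Let $\pi$ be bimeromorphic and $L$ a Cartier divisor. If $L\cdot C=0$ and $(K_Y+\Theta)\cdot C\leq0$ for all curves $C$ over $o$, then $L\sim0$.
\end{enumerate}
\end{thm}

Here (e) is the usual consequence of the base point free theorem: for $m\gg0$, both $mL$ and $(m+1)L$ are free, hence trivial, near $\pi^{-1}(o)$.

\subsection{Generalized pairs}

A {\em generalized sub-pair} $(X,B+M)$ over $S$ consists of a normal analytic variety $X$ with a morphism to $S$, an $\RR$-divisor $B$, and a b-nef$/S$ $\RR$-b-Cartier b-divisor $\bM$ with $M=\bM_X$, such that $K_X+B+M$ is $\RR$-Cartier. We impose no condition on $X\to S$. For a model $\phi\colon Y\to X$, we put $M_Y:=\bM_Y$ and define $B_Y$ by
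$$K_Y+B_Y+M_Y=\phi^*(K_X+B+M).$$
The sub-pair is {\em generalized lc} (resp.~{\em generalized klt}) if $B\geq0$ and all coefficients of all $B_Y$ are at most one (resp.~less than one).

\begin{defn}\label{defn--fibration}
Let $Z\to S$ be any morphism. In this paper, a {\em generalized lc-trivial fibration} over $S$ is a contraction $f\colon X\to Z$ with a generalized sub-pair $(X,B+M)$ over $S$ such that
\begin{itemize}
\item $K_X$ is a Weil divisor and $K_X+B+M\sim_\RR f^*D$ for a fixed $\RR$-Cartier divisor $D$ on $Z$, and
\item $(X,B+M)$ is generalized lc over a dense Zariski open subset of $Z$.
\end{itemize}
Thus the effectivity assumption of Theorem \ref{thm--main} is built into the definition. It implies the rank condition of \cite[Definition 3.1]{has}.

Let $Q$ be a prime divisor on a smooth model $Z'$ of $Z$. Take a smooth model $X'$ of $X$ with a morphism $f'\colon X'\to Z'$ such that $\bM$ descends to $X'$ and $\Supp B_{X'}\cup f'^{-1}(Q)$ has normal crossings. The generalized lc threshold over $Q$ is
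\begin{equation}\label{eq--threshold}
t_Q=\min_{f'(P)=Q}\frac{1-\coeff_P(B_{X'})}{\coeff_P(f'^*Q)},
\end{equation}
where $P$ runs over prime divisors on $X'$. The {\em discriminant b-divisor} $\bG$ has coefficient $1-t_Q$ along $Q$, and the {\em moduli b-divisor} is $\bN:=\overline D-\bK-\bG$. For an open subset $U\subset Z$, we denote by $\bN^U$ the moduli b-divisor of $f^{-1}(U)\to U$.
\end{defn}

\begin{lem}\label{lem--basic}
With notation as above, the following hold.
\begin{enumerate}[{\rm (a)}]
\item If $Z'$ is a model of $Z$ and $U'\subset Z'$ is the inverse image of $U$, then $(\bN^U)_{U'}=\bN_{Z'}|_{U'}$.
\item If $Z'$ is a model of $Z$ and $X'$ is the normalized main component of $X\times_ZZ'$, then $(X',B_{X'}+M_{X'})\to Z'$ is a generalized lc-trivial fibration over $S$ with the moduli b-divisor $\bN$.
\item Replacing $(B,D)$ with $(B-f^*D,0)$ does not change $\bN$.
\end{enumerate}
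\end{lem}

\begin{proof}
All three follow from (\ref{eq--threshold}); for (a), see also \cite[Lemma 3.3]{has}. In (b), an $f$-ample line bundle pulls back to one that is ample over $Z'$, and nothing changes over a dense Zariski open subset.
\end{proof}

We quote three results of Hashizume and two results on projective varieties.

\begin{thm}[{\cite[Theorem 1.1]{has}}]\label{thm--local}
In Definition \ref{defn--fibration}, suppose that $X$ and $Z$ are projective over $S$. Then every point of $S$ has an open neighborhood $S'$, with the inverse image $U\subset Z$, such that $\bN^U$ is $\RR$-b-Cartier and b-nef$/S'$. Moreover, $\bN^{U'}=\bN^U|_{U'}$ for the inverse image $U'$ of any open subset of $S'$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.9]{has}}]\label{thm--fano}
Given $n$ and $p$, there is a positive multiple $p'$ of $p$ with the following property. Let $h\colon(V,\Gamma+M)\to T$ be a generalized lc-trivial fibration of varieties projective over $S$. Suppose that $(V,\Gamma+M)$ is generalized lc of dimension $n$, $p\Gamma$ is integral, $p\bM$ is b-Cartier, and $V$ is of Fano type over $T$. Then, near any given point of $S$, there is a generalized lc pair $(T,G+N)$ over $S$ such that $G$ is the discriminant, $p'$ times the nef part is b-Cartier, and
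$$p'(K_V+\Gamma+M)\sim p'h^*(K_T+G+N).$$
\end{thm}

\begin{lem}[{\cite[Lemma 2.18]{has}}]\label{lem--inversion}
Let $(V,\Gamma+M)$ be a generalized sub-pair over $S$ with $\Gamma\geq0$ and $V\to S$ projective. Let $P$ be a component of $\Gamma$ with coefficient one that is mapped to a point $o\in S$. Suppose that $V$ is $\QQ$-factorial over $o$ and $(V,P)$ is plt. If the generalized pair on $P$ given by adjunction is generalized lc, then $(V,\Gamma+M)$ is generalized lc near $P$.
\end{lem}

The {\em rational envelope} of a point of $\RR^k$ is the smallest affine subspace defined over $\QQ$ that contains it.

\begin{thm}[{\cite[Theorem 1.6]{bz}, \cite[Theorem 1.4]{chen}}]\label{thm--projective}
Consider $d$-dimensional projective generalized lc pairs with the boundary $\sum_i\lambda_i\Gamma_i$ and the nef part $\sum_j\mu_j\bM_j$, where the $\Gamma_i\geq0$ are integral, the $\bM_j$ are b-nef and b-Cartier, and $\lambda_i,\mu_j>0$.
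\begin{enumerate}[{\rm (a)}]
\item If the generalized log canonical divisor is numerically trivial, and the coefficients of the boundary and the $\mu_j$ lie in a fixed DCC set, then the coefficients of the boundary lie in a finite set depending only on $d$ and that DCC set.
\item The point $(\lambda_i,\mu_j)_{i,j}$ has a neighborhood in its rational envelope, depending only on $d$ and this point, such that the pair stays generalized lc when the coefficients move in this neighborhood.
\end{enumerate}
\end{thm}

\section{Canonical models of nef b-divisors}\label{sec--canonical}

In this section we prove Theorem \ref{thm--glue-intro}.

\begin{defn}\label{defn--canonical}
Let $\bD$ be a b-nef$/Z$ $\RR$-b-Cartier b-divisor on a normal analytic variety $Z$. A model $Y$ of $Z$ is a {\em canonical model of $\bD$} if
\begin{itemize}
\item $Y$ has canonical singularities,
\item $\bD$ descends to $Y$, and
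\item for every $z\in Z$, there is $t\geq0$ such that $K_Y+t\bD_Y$ is ample over a neighborhood of $z$.
\end{itemize}
\end{defn}

Since $\bD_Y$ is nef over $Z$, Theorem \ref{thm--mmp} (a) allows us to increase $t$ in the last condition. A canonical model remains one after restriction to an open subset of $Z$. It also remains one after we add to $\bD$ a b-divisor that descends to $Z$.

\begin{lem}\label{lem--unique}
Any two canonical models of $\bD$ are uniquely isomorphic over $Z$.
\end{lem}

\begin{proof}
We show that the bimeromorphic map between two canonical models $Y_1$ and $Y_2$ is an isomorphism. This is local on $Z$. So we may assume that $H_i:=K_{Y_i}+t\bD_{Y_i}$ is ample over $Z$ for $i=1,2$, and that there are projective morphisms $p_i\colon W\to Y_i$ from a common smooth model. We have
$$K_W+t\bD_W=p_i^*H_i+E_i$$
with $E_i$ effective and $p_i$-exceptional. Then $E_1-E_2$ is $p_1$-nef and $p_{1*}(E_2-E_1)\geq0$. The negativity lemma gives $E_2\geq E_1$, and equality follows by symmetry. Thus $p_1^*H_1=p_2^*H_2$, so $p_1$ and $p_2$ contract the same curves. The rigidity lemma shows $Y_1\cong Y_2$.
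\end{proof}

\begin{prop}\label{prop--exist}
Let $\bD$ be as in Definition \ref{defn--canonical}, put $n:=\dim Z$, and let $z\in Z$. After shrinking $Z$ around $z$, there is a canonical model $Y^c$ of $\bD$. If $m\bD$ is b-Cartier for a positive integer $m$, we may further assume that $m\bD_{Y^c}$ is Cartier and $K_{Y^c}+(2nm+1)\bD_{Y^c}$ is ample over $Z$.
\end{prop}

\begin{proof}
We shrink $Z$ around $z$ whenever necessary.

\begin{stepA}
We first choose the number $t$. We may assume that $Z$ is Stein, that $\bD$ descends to a smooth projective model $Y\to Z$, and that $D:=\bD_Y$ has finitely many components. Write
$$D=\sum_{j=1}^kr_jD_j,$$
where the $D_j$ are Cartier and the real numbers $r_j$ are linearly independent over $\QQ$. The $D_j$ need not be nef. If $m\bD$ is b-Cartier, we take $k=1$ and $r_1=1/m$.

Since $Y\to Z$ is bimeromorphic, every divisor on $Y$ is big over $Z$. By Cartan's Theorem A, every Cartier divisor on $Y$ is linearly equivalent to an effective one. Hence there are $\epsilon\in(0,1)$ and klt pairs $(Y,\Theta_j^\pm)$ with $\Theta_j^\pm\sim_\RR\pm\epsilon D_j$. Let $\delta$ be the least positive element of the finite set
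$$\{1\}\cup\Bigl\{\sum_jr_ja_j \Bigm| a_j\in\ZZ,\ |a_j|\leq 2n/\epsilon\Bigr\},$$
and put $t:=2n/\delta$. In the b-Cartier case, $t=2nm$.

Take an ample divisor $H$ and an effective divisor $E\sim-H$. For $s>0$ and small $\eta>0$, we have $sD\sim_\RR(sD+\eta H)+\eta E$, and the first summand is ample. By Bertini's theorem, there are klt pairs $(Y,\Theta)$ and $(Y,\Xi)$ with $\Theta\sim_\RR tD$ and $\Xi\sim_\RR(t+1)D$.
\end{stepA}

\begin{stepA}
Let $Y\dashrightarrow Y'$ be a finite sequence of steps of a $K_Y$-MMP over $Z$ around $z$, in which the transform of $D$ is trivial on every contracted ray. We denote transforms on $Y'$ by primes. Then $Y'$ is terminal, and we claim that
\begin{itemize}
\item each $D'_j$ is Cartier and $\overline{D_j'}=\overline{D_j}$, and
\item the transforms of $\Theta^\pm_j$, $\Theta$, and $\Xi$ define klt pairs on $Y'$.
\end{itemize}
We argue by induction on the number of steps. If $C$ spans the next contracted ray, then $\sum_jr_j(D'_j\cdot C)=0$ with $D'_j\cdot C\in\ZZ$. Hence $D_j'\cdot C=0$ for all $j$. By Theorem \ref{thm--mmp} (e), each $D'_j$ is the pullback of a Cartier divisor on the target of the contraction. This gives the first property. The step is also a step of the MMP for each of the listed pairs, which gives the second. In particular, $\bD$ descends to $Y'$, and $D'$ is nef over $Z$.
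\end{stepA}

\begin{stepA}
For $Y'$ as in Step 2, we show that every $(K_{Y'}+tD')$-negative extremal ray $R$ over $z$ satisfies $K_{Y'}\cdot R<0$ and $D'\cdot R=0$.

The inequality holds because $D'$ is nef. Among the curves spanning $R$, let $C$ have the least degree for a fixed ample line bundle. The bound of Theorem \ref{thm--mmp} (d) then holds for this one curve $C$ and for every klt pair that is negative on $R$. In particular, $-K_{Y'}\cdot C\leq2n$. For each $j$, choose the sign with $\pm D'_j\cdot C\leq0$, and apply the bound to the transform of $\Theta_j^\pm$. We get
$$-K_{Y'}\cdot C+\epsilon|D'_j\cdot C|\leq2n,$$
so $|D'_j\cdot C|\leq2n/\epsilon$. If $D'\cdot C>0$, then $D'\cdot C\geq\delta$, and therefore $(K_{Y'}+tD')\cdot C\geq-2n+t\delta=0$. This is a contradiction.
\end{stepA}

\begin{stepA}
Run the $(K_Y+\Theta)$-MMP of Theorem \ref{thm--mmp} (b). By Step 3 and induction, it is a sequence as in Step 2. On its output $Y'$, both $K_{Y'}+tD'$ and $D'$ are nef over $z$. We apply Theorem \ref{thm--mmp} (c) to $(Y',\Xi')$. This yields a contraction $g\colon Y'\to Y^c$ over $Z$ such that $K_{Y'}+(t+1)D'$ is $\RR$-linearly equivalent to the pullback of a divisor ample over $Z$.

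Let $C$ be a curve over $z$ contracted by $g$. Both nef divisors have degree zero on $C$. Hence $K_{Y'}\cdot C=0$ and $D'_j\cdot C=0$ for all $j$. We apply Theorem \ref{thm--mmp} (e) to $g$ at each point of $Y^c$ over $z$. After shrinking, all $D'_j$ and a multiple of $K_{Y'}$ are pullbacks of Cartier divisors on $Y^c$. Thus $Y^c$ has canonical singularities, $\bD$ descends to $Y^c$, and $K_{Y^c}+(t+1)\bD_{Y^c}$ is ample over $Z$. The last assertion follows from $D_1=mD$ and $t=2nm$.\qedhere
\end{stepA}
\end{proof}

\begin{thm}\label{thm--glue}
Let $Z=\bigcup_iU_i$ be an open covering of a normal analytic variety of dimension $n$. Let $\bD_i$ be b-nef$/U_i$ $\RR$-b-Cartier b-divisors on $U_i$ such that, on each overlap, $\bD_i-\bD_j$ descends to $U_i\cap U_j$. Then there is a unique model $\tau\colon Z^c\to Z$ that is a canonical model of $\bD_i$ over every $U_i$.

If all $m\bD_i$ are b-Cartier, then their traces on $Z^c$ are Cartier, and one can take $t=2nm+1$ at every point in Definition \ref{defn--canonical}.
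\end{thm}

\begin{proof}
By Proposition \ref{prop--exist}, we may refine the covering so that each $\bD_i$ has a canonical model $Y_i\to U_i$ with the stated properties. Over $U_i\cap U_j$, both $Y_i$ and $Y_j$ are canonical models of $\bD_i$. Lemma \ref{lem--unique} identifies them, and the uniqueness of the identification gives the cocycle condition. The glued space $Z^c$ is normal, and $\tau$ is separated, proper, and bimeromorphic, because these properties are local on $Z$. The uniqueness of $Z^c$ also follows from Lemma \ref{lem--unique}.
\end{proof}

By uniqueness, $\tau$ is an isomorphism over every open subset that has canonical singularities and to which the $\bD_i$ descend.

\section{Generalized canonical bundle formula}\label{sec--cbf}

Throughout this section, $f\colon(X,B+M)\to Z$ is a generalized lc-trivial fibration over $S$. We prove descent first and nefness afterwards.

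\begin{proof}[Proof of Theorem \ref{thm--main} (ii)]
The nef part $\bM$ is b-nef$/Z$, so Theorem \ref{thm--local} applies with $Z$ in place of $S$. We get a covering of $Z$ by Stein open subsets $U_i$ such that $\bN^{U_i}$ is $\RR$-b-Cartier and b-nef$/U_i$, and
\begin{equation}\label{eq--restrict}
\bN^{U}=\bN^{U_i}|_{U}\quad\text{for every open subset }U\subset U_i.
\end{equation}
Choose a canonical divisor on each $U_i$. By (\ref{eq--restrict}), the b-divisors $\bN^{U_i}$ differ on the overlaps by principal b-divisors. Let $\tau\colon Z^c\to Z$ be given by Theorem \ref{thm--glue}. By Lemma \ref{lem--basic} (a), $\bN_{Z^c}$ agrees over $U_i$ with the trace of $\bN^{U_i}$. In particular, it is $\RR$-Cartier.

Let $U\subset Z$ be any open subset, and let $\sigma\colon Y\to\tau^{-1}(U)$ be a model. By Lemma \ref{lem--basic} (a) and (\ref{eq--restrict}), the divisor $(\bN^U)_Y$ agrees over $U\cap U_i$ with a trace of $\bN^{U_i}|_{U\cap U_i}$. This trace is $\sigma^*\bN_{Z^c}$, because $\bN^{U_i}$ descends to $\tau^{-1}(U_i)$. Since the $U_i$ cover $Z$, we obtain
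$$\bN^U=\overline{\bN_{Z^c}|_{\tau^{-1}(U)}}.$$
The case $U=Z$ shows that $\bN$ descends to $Z^c$, and that $Z^c$ is its canonical model. The general case then shows $\bN^U=\bN|_U$, with the canonical model $\tau^{-1}(U)$. Uniqueness is Lemma \ref{lem--unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--main} (i)]
We prove that $\bN$ is b-nef$/S$. By (ii) and Lemma \ref{lem--basic} (b), we may assume that $Z$ is smooth and $\bN$ descends to $Z$. Let $C\subset Z$ be an irreducible compact curve mapped to a point of $S$. We must show $\bN_Z\cdot C\geq0$.

If $\dim Z=1$, then $Z=C$ and $X$ are projective, and we apply Theorem \ref{thm--local} over a point. Suppose that $\dim Z\geq2$. We may blow up a point of $Z$ and replace $C$ with its strict transform, since this preserves $\bN_Z\cdot C$. So we may assume that $C$ is smooth. Blowing up a point $x\in C$ twists the conormal bundle of $C$ by $\mathcal O_C(x)$. After finitely many, and at least one, further blow-ups, the conormal bundle is ample. The last exceptional divisor $E$ satisfies $E\cdot C=1$.

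By Grauert's criterion \cite[Section 3]{grauert}, a compact submanifold with ample conormal bundle can be contracted. Thus there are an open neighborhood $U$ of $C$ and a proper morphism $\rho\colon U\to T$ onto a normal space that maps $C$ to a point $o$ and is an isomorphism over $T\setminus\{o\}$. The divisor $E|_U$ is $\rho$-ample. After shrinking $T$ around $o$, both $U$ and $f^{-1}(U)$ are projective over $T$. Every fiber of $\rho$ is mapped to a point of $S$, so $\bM|_{f^{-1}(U)}$ is b-nef$/T$. By Theorem \ref{thm--local}, $\bN^U$ is b-nef$/T$ after a further shrinking. Since $\bN^U=\bN|_U$ descends to $U$, we conclude that $\bN_Z\cdot C\geq0$.

We return to the original $Z$. The generalized log discrepancy of a prime divisor $Q$ with respect to $(Z,\bG_Z+\bN_Z)$ is $t_Q$. By (\ref{eq--threshold}), it is non-negative (resp.~positive) if $(X,B+M)$ is generalized lc (resp.~generalized klt). If $B\geq0$, then $t_Q\leq1$ for prime divisors $Q$ on $Z$, so $\bG_Z\geq0$.
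\end{proof}

\section{Boundedness of denominators}\label{sec--denom}

In this section we prove Theorem \ref{thm--index} and Theorem \ref{thm--main} (iii). Both are statements about the numbers $t_Q$, and we treat them in one setup.

\begin{setup}\label{setup}
Let $f\colon X\to Z$ be a contraction over $S$ of relative dimension $d$ such that $K_X$ is a Weil divisor. Fix b-nef$/S$ b-Cartier b-divisors $\bM_1,\dots,\bM_m$ and non-zero meromorphic functions $\varphi_1,\dots,\varphi_l$ on $X$. For a point $x=(\mu_1,\dots,\mu_m,s_1,\dots,s_l)$ of $\RR_{>0}^m\times\RR^l$ and a model $Y$ of $X$, put
$$\bM(x):=\sum_j\mu_j\bM_j,\qquad B_Y(x):=\sum_is_i\ddiv(\varphi_i)-K_Y-\bM(x)_Y.$$
Every coefficient of $B_Y(x)$ is an affine function of $x$ with integer coefficients. We call $x$ {\em admissible} if $(X,B_X(x)+\bM(x)_X)\to Z$ is a generalized lc-trivial fibration. In this case we take $D=0$, and we write $t_Q(x)$ and $\bN(x)$ for the thresholds and the moduli b-divisor.
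\end{setup}

By Lemma \ref{lem--basic} (c), the fibration of Theorem \ref{thm--main} (iii) may be assumed to correspond to an admissible point. The same holds for Theorem \ref{thm--index}, with $m=l=1$ and $x=(1/p,1/p)$.

\subsection{Fibrations over a disc}

Let $\DD$ be a disc with coordinate $u$, which we shrink around $0$ freely. For $Y\to\DD$, we denote by $Y_u$ the pullback of the point $u$, and by $E^h$ the horizontal part of a divisor $E$. A {\em very general} $u$ is one outside a countable set. The {\em threshold} of a generalized lc-trivial fibration onto $\DD$ is the number (\ref{eq--threshold}) for $Q=\{0\}$.

\begin{lem}\label{lem--slice}
In Setup \ref{setup}, let $Q$ be a prime divisor on a smooth model of $Z$. Then there are a contraction $g\colon X^\flat\to\DD$ of relative dimension $d$, data as in Setup \ref{setup} for $g$ over $\DD$ with the same $m$ and $l$, and a smooth projective model $Y\to X^\flat$ with the following properties.
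\begin{enumerate}[{\rm (a)}]
\item The nef parts descend to $Y$, and one simple normal crossing divisor contains $Y_0$ and the supports of all $B_Y(x)$.
\item If $x$ is admissible for $f$, then it is admissible for $g$, with the threshold $t_Q(x)$.
\item For such an $x$, the non-negative coefficients of $B_Y(x)^h$ lie in a finite set independent of $Q$.
\item An $f$-ample line bundle induces a $g$-ample one with the same degree on general fibers.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem--basic} (a) and (b), we may replace $Z$ with a small polydisc around a general point of $Q$, with coordinates $(u,w)$ such that $Q=\{u=0\}$. Take a smooth projective model $\phi\colon X'\to X$ to which all $\bM_j$ descend, and put $f':=f\circ\phi$. We may assume that a simple normal crossing divisor $\Sigma$ with finitely many components contains $f'^{-1}(Q)$, the exceptional locus of $\phi$, and the supports of $K_{X'}$, $(\bM_j)_{X'}$, and $\ddiv(\varphi_i)$. There is a dense Zariski open subset $Z^\circ\subset Z$ over which $f'$ is smooth, $\Sigma$ has no vertical component, and the image in $X$ of the exceptional locus has codimension at least two in each fiber.

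By Sard's theorem, we can choose a regular value $w_0$ for the restrictions of $w\circ f'$ to $X'$ and to all strata of $\Sigma$, such that $\DD:=\{w=w_0\}$ meets $Z^\circ$. Then $Y:=f'^{-1}(\DD)$ is a connected manifold with trivial normal bundle, and it meets all strata of $\Sigma$ transversally. Let $X^\flat$ be the normalization of $\phi(Y)$. We restrict $K_{X'}$, $(\bM_j)_{X'}$, and $\varphi_i$ to $Y$. Then $B_Y(x)=B_{X'}(x)|_Y$, and (a) and (d) hold.

Let $x$ be admissible for $f$. The components of $B_Y(x)^h$ come from horizontal components of $\Sigma$. Their coefficients are therefore at most one, and those with negative coefficients are exceptional over $X^\flat$. So $x$ is admissible for $g$. Since $w_0$ is a regular value, a component of $f'^*Q$ meets $Y$ exactly when it dominates $Q$. Now (\ref{eq--threshold}) gives (b).

For (c), fix one log resolution of the original sub-pair to which $\bM(x)$ descends. Its boundary has finitely many horizontal components, because they all meet one compact fiber. Let $b_i\leq1$ be their coefficients. Every horizontal coefficient of $B_{X'}(x)$ has the form $1-n_0-\sum_in_i(1-b_i)$ with $n_0,n_i\in\ZZ_{\geq0}$. Only finitely many such numbers are non-negative.
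\end{proof}

We will use Zariski's lemma in the following form. Let $Y\to\DD$ be a contraction of relative dimension $d\geq1$ from a manifold, let $H$ be ample over $\DD$, and let $E$ be supported on $Y_0$. If $E\cdot P\cdot H^{d-1}\geq0$ for all components $P$ of $Y_0$, then $E$ is a multiple of $Y_0$. Indeed, all these numbers vanish, since $E\cdot Y_0\cdot H^{d-1}=0$. After subtracting a multiple of $Y_0$, the divisor $E$ is effective and omits a component. It is then zero, because $Y_0$ is connected.

The next lemma is a standard use of the MMP; compare \cite[Step 1 in the proof of Proposition 3.8]{has}.

\begin{lem}\label{lem--model}
Let $(X,B+M)\to\DD$ be a generalized lc-trivial fibration over $\DD$ of relative dimension $d\geq1$, with $K_X+B+M\sim_\RR0$ and the threshold $t$. Let $\phi\colon Y\to X$ be a smooth projective model to which $\bM$ descends, such that $\Supp B_Y\cup Y_0$ has simple normal crossings. Let $\Gamma$ be the sum of $(Y_0)_{\rm red}$ and the positive part of $B_Y^h$, and write
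$$B_Y+tY_0=\Gamma-E.$$
Then, after shrinking $\DD$, there is a bimeromorphic contraction $Y\dashrightarrow V$ over $\DD$ that contracts exactly the components of $E$. Here $V$ is projective over $\DD$ and $\QQ$-factorial over $0$, and $(V,\Gamma_V)$ is dlt, where $\Gamma_V$ is the transform of $\Gamma$. The pair $(V,\Gamma_V+M_V)$ is generalized lc and crepant to $(Y,B_Y+tY_0+M_Y)$.
\end{lem}

\begin{proof}
We may assume that all vertical components of $B_Y$ lie in $Y_0$, and that all components stay irreducible over smaller discs. Then $E\geq0$, the divisor $E^h$ is $\phi$-exceptional, and some component of $Y_0$ does not appear in $E$.

Fix a divisor $H$ on $Y$ that is ample over $\DD$. For $\epsilon>0$, take a general $H_\epsilon\sim_\RR M_Y+\epsilon H$ such that $(Y,\Gamma+H_\epsilon)$ is dlt. Then $K_Y+\Gamma+H_\epsilon\sim_\RR E+\epsilon H$, and $\Gamma+H_\epsilon$ is $\RR$-linearly equivalent to a big klt boundary. By Theorem \ref{thm--mmp} (b) and (c), over a disc depending on $\epsilon$ there is a $(K_Y+\Gamma+H_\epsilon)$-MMP $Y\dashrightarrow V_\epsilon$ on whose output the transform $L$ of $E+\epsilon H$ is semi-ample. On a common resolution $\alpha\colon W\to Y$, $\beta\colon W\to V_\epsilon$, write
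$$\alpha^*(E+\epsilon H)=\beta^*L+R.$$
Then $R$ is effective and $\beta$-exceptional, and the components of $\alpha_*R$ are exactly the contracted divisors. The divisor $R-\alpha^*E$ is $\beta$-nef, so the negativity lemma gives $R\leq\alpha^*E$. Hence only components of $E$ are contracted. Put $E_\epsilon:=E-\alpha_*R$, so that $0\leq E_\epsilon\leq E$. Near $Y_0$, the divisor $E_\epsilon+\epsilon H=\alpha_*\beta^*L$ is $\RR$-linearly equivalent to an effective divisor that shares no component with $E+Y_0$.

Suppose that for every $\epsilon$ some component of $E$ is not contracted. Along a suitable sequence $\epsilon\to0$, the divisors $E_\epsilon$ then converge to some $E'\neq0$ with $0\leq E'\leq E$. Let $A$ be the pullback to $Y$ of a divisor on $X$ that is ample over $\DD$. Intersection numbers on $Y_u$ do not depend on $u$. Passing to the limit, we therefore get
\begin{equation}\label{eq--movable}
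(E'|_{Y_u})^2\cdot A^k\cdot H^{d-2-k}\geq0\quad\text{and}\quad E'\cdot P\cdot H^{d-1}\geq0
\end{equation}
for $0\leq k\leq d-2$, for general $u$, and for all components $P$ of $Y_0$.

If $E'|_{Y_u}\neq0$, let $k\leq d-2$ be the dimension of its image in $X$. Cut $Y_u$ by $k$ general members of a multiple of $A$ and by $d-2-k$ general members of a multiple of $H$. On the resulting surface, $E'$ is non-zero, effective, and orthogonal to the nef and big divisor $A$. By the Hodge index theorem its square is negative, contrary to (\ref{eq--movable}). So $E'$ is vertical. By (\ref{eq--movable}) and Zariski's lemma, it is a multiple of $Y_0$. This is impossible, since $E'\neq0$ omits a component of $Y_0$.

Thus we can take $V:=V_\epsilon$ for some $\epsilon$. The divisor $K_V+\Gamma_V+M_V$ is the push-forward of $K_Y+B_Y+tY_0+M_Y$. Both are the same linear combination of principal divisors, which proves the last assertion.
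\end{proof}

\subsection{Rational coefficients}

Let $F$ be a smooth projective variety, and let $R$ be a smooth projective model of the base of its maximal rationally connected fibration. The variety $R$ is not uniruled (\cite{ghs}). If $\kappa(R)=0$, let $b$ be the least positive integer with $H^0(R,bK_R)\neq0$. Taking a $b$-th root of a generator gives an irreducible cover of $R$. We say that $F$ is {\em $c$-bounded} if either $\kappa(R)\neq0$, or $b\leq c$ and this cover has a smooth projective model with middle Betti number at most $c$. This condition depends only on the birational class of $R$.

\begin{lem}\label{lem--bounded}
Given $d$ and $v$, there is a positive integer $c$ with the following property. In Lemma \ref{lem--model}, suppose that $X$ has a line bundle $A$ that is ample over $\DD$ with $(A^d\cdot X_u)\leq v$. Then the general fibers $Y_u$ are $c$-bounded.
\end{lem}

\begin{proof}
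Put $F:=Y_u$, and denote the pullback of $A$ to $F$ again by $A$. Every subvariety of $F$ not contained in the exceptional locus of $\phi$ has degree at least one with respect to $A$. By the theorem of Angehrn--Siu in the form of \cite[Theorem 5.9]{kollar-pairs}, there is $k=k(d)$ such that $|K_F+kA|$ defines a birational map. We have $K_F\equiv(E-\Gamma-M_Y)|_F$, where $E|_F$ is effective and exceptional. Hence
$$\vol(K_F+kA)\leq\vol(E|_F+kA)\leq k^dv.$$
So $F$ is birational to a hypersurface of degree at most $k^dv$ in $\PP^{d+1}$.

It remains to find one $c$ for an algebraic family of varieties. By noetherian induction, we may shrink the irreducible parameter space and replace it with a finite cover. For the geometric generic fiber, choose a smooth model with a morphism onto $R$. If $\kappa(R)=0$, also choose a pluricanonical generator and a smooth model of the cover. These varieties spread out to smooth projective families. In such families, rational connectedness and uniruledness (\cite[Chapter IV]{kollar-curves}), plurigenera (\cite{siu}), and Betti numbers are constant. So the value of $c$ for the geometric generic fiber works for all the fibers.
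\end{proof}

Let $\nu(c)$ be the least common multiple of the orders of all roots of unity whose degree over $\QQ$ is at most $c$. The following is the argument of \cite[Theorem 3.1]{fujino-mori}, written over a disc.

\begin{lem}\label{lem--monodromy}
Let $Y\to\DD$ be a contraction from a manifold. Suppose that its very general fibers are $c$-bounded and have Kodaira dimension zero. Let $b$ be the least positive integer such that $bK_Y$ has a non-zero section $\omega$. Let $t'$ be the lc threshold of $Y_0$ for the sub-pair $(Y,-\frac1b\ddiv(\omega))$. Then $b\leq c$ and $\nu(c)t'\in\ZZ$.
\end{lem}

\begin{proof}
A very general fiber is not uniruled. By Cartan's Theorem A and generic base change, $b$ is the corresponding integer for this fiber. Hence $b\leq c$.

Let $\tilde Y$ be a resolution of the cover given by a $b$-th root $\tilde\omega$ of $\omega$. We may assume that $\tilde Y\to\DD$ is projective, and smooth away from $0$. Write $\tilde\omega=du\wedge\eta_u$, where $\eta_u$ is a holomorphic form of top degree on $\tilde Y_u$. The number $t'$ is the supremum of the $s$ for which $|u|^{-2s}|\omega|^{2/b}$ is integrable near $Y_0$. By Fubini's theorem,
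\begin{equation}\label{eq--integral}
t'=\sup\bigl\{s \bigm| |u|^{-2s}\|\eta_u\|^2\text{ is integrable near }0\bigr\},
\end{equation}
where $\|\eta_u\|^2$ is a constant times $\int_{\tilde Y_u}\eta_u\wedge\overline{\eta_u}$.

On the universal cover of $\DD\setminus\{0\}$, identify the middle cohomology groups of the fibers. Let $\mathbb T$ be the smallest rational subspace whose complexification contains all the classes $[\eta_u]$. It is invariant under the monodromy. There are only countably many rational subspaces, so $\mathbb T$ is already the smallest one for a single very general $u$. Pullback by a birational morphism of smooth projective varieties is injective on rational cohomology. Hence the dimension of this smallest subspace is the same on all smooth projective models of $\tilde Y_u$. Therefore $\dim\mathbb T\leq c$.

The monodromy is quasi-unipotent, and the periods of $\eta_u$ have moderate growth (\cite{deligne}, \cite{schmid}). Put $\nu:=\nu(c)$ and $u=w^\nu$. The $\nu$-th power of the monodromy is unipotent on $\mathbb T$, so
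$$[\eta_u]=\exp\Bigl(\frac{\log w}{2\pi\sqrt{-1}}\,\mathcal N\Bigr)\xi(w),$$
where $\xi$ is meromorphic at $0$, and $\mathcal N$ is rational, nilpotent, and skew for the intersection form. It follows that $\|\eta_u\|^2$ is a polynomial in $\log|w|$ whose coefficients are linear combinations of the products $\xi_i(w)\overline{\xi_j(w)}$. Its mean over the circle $|w|=r$ is thus a polynomial in $\log r$ whose coefficients are Laurent series in $r^2$ with finite principal parts. This mean is positive, so it is comparable to $r^{2k}|\log r|^{k'}$ for some integers $k$ and $k'$. Now (\ref{eq--integral}) gives $t'=1+k/\nu$.
\end{proof}

For a contraction $X\to\DD$, let $e(X)$ be the largest integer $k$ such that the b-divisor $\frac1k\overline{X_0}$ is integral. It is the greatest common divisor of the multiplicities of $Y_0$ on any smooth model $Y$. If $X\dashrightarrow T$ is a dominant meromorphic map of contractions over $\DD$, then $e(T)$ divides $e(X)$, as one sees by pulling back between smooth models.

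\begin{prop}\label{prop--disc}
Given $d\geq0$ and $p,e,c>0$, there is a positive integer $q$ with the following property. Let $(X,B+M)\to\DD$ be a generalized lc-trivial fibration over $\DD$ of relative dimension at most $d$. Suppose that $p\bM$ is b-Cartier, $p(K_X+B+M)\sim0$, $e(X)\leq e$, and the very general fibers of a resolution of $X$ are $c$-bounded. Then the threshold $t$ satisfies $qt\in\ZZ$.
\end{prop}

\begin{proof}
The divisor $pB_Y$ is integral on every model $Y$. We use induction on $d$. If $d=0$, then $t=1-\coeff_0(B)\in\frac1p\ZZ$. Suppose that the relative dimension is $d\geq1$, and take $Y$, $\Gamma$, $E$, and $V$ as in Lemma \ref{lem--model}. Let $H_V$ be ample on $V$ over $\DD$, and let $W$ be a common resolution of $Y$ and $V$ with the morphism $\beta\colon W\to V$. For general $u$, we have
\begin{equation}\label{eq--degree}
-K_V\cdot H_V^{d-1}\cdot V_u=\Gamma_V\cdot H_V^{d-1}\cdot V_u+M_W\cdot(\beta^*H_V)^{d-1}\cdot W_u,
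\end{equation}
and both terms on the right are non-negative.

\smallskip\noindent{\bf Case 1.} Suppose that (\ref{eq--degree}) is positive. Then $K_V$ is not pseudo-effective over $\DD$. By Theorem \ref{thm--mmp} (b), a $K_V$-MMP ends with a Mori fiber space $h\colon V'\to T$ over $\DD$, where $V'$ is klt. Let $\Gamma'$ and $M'$ be the transforms of $\Gamma_V$ and $M_V$. Then
$$p(K_{V'}+\Gamma'+M'-tV'_0)\sim0.$$
The pair $(V',\Gamma'+M')$ is crepant to $(V,\Gamma_V+M_V)$, so it is generalized lc. Moreover, $p\Gamma'$ is integral and $\Gamma'\geq(V'_0)_{\rm red}$.

Theorem \ref{thm--fano} gives $p'=p'(d,p)$ and a generalized lc pair $(T,G+N)$ such that the pullback of $p'(K_T+G+N-tT_0)$ by $h$ is principal. A meromorphic function on $V'$ whose divisor is vertical over $T$ comes from $T$. Hence
$$p'\bigl(K_T+(G-tT_0)+N\bigr)\sim0.$$
Every component of $T_0$ has coefficient one in $G$, because it is dominated by a component of $V'_0$. So the threshold of $(T,(G-tT_0)+N)\to\DD$ is again $t$. We have $e(T)\leq e$. The general fibers of $h$ are klt Fano varieties, which are rationally connected (\cite{zhang}). Thus the general fibers of $Y$ and of a resolution of $T$ over $\DD$ have the same maximal rationally connected quotient. The induction hypothesis for $(d-1,p',e,c)$ now applies.

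\smallskip\noindent{\bf Case 2.} Suppose that (\ref{eq--degree}) is zero. No horizontal component of $\Gamma$ is contracted on $V$, so $\Gamma^h=0$. On $W_u$, the divisor $M_W$ is nef and $\beta^*H_V$ is nef and big. The vanishing of the last term of (\ref{eq--degree}) therefore gives $M_W|_{W_u}\equiv0$. Hence $K_{Y_u}\equiv E|_{Y_u}$, which is effective and exceptional over $X_u$. So $K_{Y_u}$ has numerical dimension zero, and $\kappa(Y_u)=0$ by \cite[V.4.9]{nakayama}.

Take $b$, $\omega$, and $t'$ as in Lemma \ref{lem--monodromy}, and put $\Theta:=-\frac1b\ddiv(\omega)$. An effective divisor on $Y_u$ that is numerically equivalent to $E|_{Y_u}$ is exceptional, since its push-forward has degree zero. By the negativity lemma it equals $E|_{Y_u}$. Hence $\Theta^h=-E^h=B_Y^h$. After shrinking, $\Theta-B_Y$ is supported on $Y_0$, and it is $\QQ$-linearly equivalent to the nef divisor $M_Y$. By Zariski's lemma, $B_Y-\Theta=\lambda Y_0$ for some $\lambda$. Since $pb\lambda Y_0$ is integral, we have $pb\,e(X)\lambda\in\ZZ$. Finally $t=t'-\lambda$, so $p\cdot c!\cdot e!\cdot\nu(c)\cdot t\in\ZZ$.

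\smallskip
A common multiple of the integers found in the two cases and in lower dimensions is the required $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--index}]
We may assume that $D=0$, so $\bN=-\bK-\bG$. For a prime divisor $Q$ over $Z$, take $Y\to X^\flat\to\DD$ as in Lemma \ref{lem--slice}. The integer $e(X^\flat)$ divides $(A^d\cdot Y_0)=(A^d\cdot F)$, so it is at most $v$. By Lemma \ref{lem--bounded} and Proposition \ref{prop--disc}, we have $qt_Q\in\ZZ$ for some $q=q(d,p,v)$. Since $q$ does not depend on $Q$, the b-divisor $q\bG$ is integral. By Theorem \ref{thm--main} (ii), $\bN$ descends to a smooth model, so $q\bN$ is b-Cartier. The last part of Theorem \ref{thm--glue} completes the proof.
\end{proof}

\subsection{Real coefficients}

Each function $t_Q(x)$ is a minimum of finitely many affine functions. We show that, inside the rational envelope of an admissible point, their break loci do not accumulate at that point.

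\begin{thm}\label{thm--polytope}
In Setup \ref{setup}, let $a$ be an admissible point with the rational envelope $\mathcal A$. Then $a$ has an open neighborhood $\mathcal U$ in $\mathcal A$ such that all points of $\mathcal U$ are admissible and $t_Q$ is affine on $\mathcal U$ for every prime divisor $Q$ over $Z$.
\end{thm}

\begin{proof}
We repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Two affine functions with rational coefficients that agree at $a$ agree on $\mathcal A$.
\end{itemize}

\begin{stepB}
Take one log resolution of $X$ for all the data of Setup \ref{setup}. It carries only finitely many horizontal prime divisors in the supports of these data. Admissibility means that their coefficients are at most one, and non-negative for those that are not exceptional over $X$. By $(*)$, each of these inequalities is either strict at $a$ or an equality on $\mathcal A$. So all points of $\mathcal A$ near $a$ are admissible.

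If $d=0$, each $t_Q$ is a log discrepancy, which is affine in $x$. From now on, let $d\geq1$.
\end{stepB}

\begin{stepB}
Fix $Q$, and take $Y\to X^\flat\to\DD$ as in Lemma \ref{lem--slice}. Let $\ell(x)$ be one of the affine functions in (\ref{eq--threshold}) with $\ell(a)=t_Q(a)$. Apply Lemma \ref{lem--model} at the point $a$ to obtain $Y\dashrightarrow V$. For $x\in\mathcal A$, let $\Gamma_V(x)$ and $M_V(x)$ be the push-forwards of $B_Y(x)+\ell(x)Y_0$ and $\bM(x)_Y$. As in Lemma \ref{lem--model}, the resulting generalized sub-pairs on $V$ and on $Y$ are crepant. By $(*)$, every component of $V_0$ has coefficient one in $\Gamma_V(x)$. Therefore
\begin{equation}\label{eq--affine}
t_Q(x)=\ell(x)\quad\text{if }(V,\Gamma_V(x)+M_V(x))\text{ is generalized lc near }V_0.
\end{equation}
By Lemma \ref{lem--slice} (c), the coefficients of $\Gamma_V(a)$ lie in a finite set independent of $Q$.
\end{stepB}

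\begin{stepB}
Let $P$ be a component of $V_0$. Since $(V,\Gamma_V(a))$ is dlt and $V$ is $\QQ$-factorial over $0$, the pair $(V,P)$ is plt. Thus $P$ is a normal projective variety of dimension $d$. Generalized adjunction gives
$$K_P+\Gamma_P(x)+M_P(x)\sim_\RR(K_V+\Gamma_V(x)+M_V(x))|_P\sim_\RR0,$$
with the nef part $\sum_j\mu_j\bM_j|_P$. Every coefficient of $\Gamma_P(x)$ has the form
$$1-\frac1k+\frac1k\Bigl(\sum_in_i\gamma_i(x)+\sum_jn'_j\mu_j\Bigr).$$
Here the $\gamma_i(x)$ are the coefficients of $\Gamma_V(x)-P$, and the integers $k>0$ and $n_i,n'_j\geq0$ do not depend on $x$. This is the local computation of \cite[Remark 4.8, Proposition 4.9]{bz}, which is valid for analytic spaces (see the proof of \cite[Lemma 2.19]{has}).

At $x=a$, the pair on $P$ is generalized lc, and these coefficients lie in a DCC set independent of $Q$ and $P$. By Theorem \ref{thm--projective} (a), they lie in a finite set independent of $Q$ and $P$. By $(*)$, as $Q$ and $P$ vary, only finitely many non-zero functions $\lambda_1,\dots,\lambda_r$ on $\mathcal A$ occur as coefficients of $\Gamma_V(x)$ or $\Gamma_P(x)$. All of them are positive at $a$.
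\end{stepB}

\begin{stepB}
Consider the rational affine map
$$\Phi(x):=(\lambda_1(x),\dots,\lambda_r(x),\mu_1,\dots,\mu_m).$$
It sends $\mathcal A$ into the rational envelope of $\Phi(a)$. We apply Theorem \ref{thm--projective} (b) to the point $\Phi(a)$. This gives a neighborhood $\mathcal U$ of $a$ in $\mathcal A$, independent of $Q$ and $P$, on which every $(P,\Gamma_P(x)+M_P(x))$ is generalized lc. We may assume that all $\lambda_i$ are positive on $\mathcal U$ and that all points of $\mathcal U$ are admissible. For $x\in\mathcal U$, Lemma \ref{lem--inversion} shows that $(V,\Gamma_V(x)+M_V(x))$ is generalized lc near each $P$, hence near $V_0$. By (\ref{eq--affine}), $t_Q=\ell$ on $\mathcal U$.\qedhere
\end{stepB}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--main} (iii)]
We may assume that $\bN=\bN(a)$ for an admissible point $a$ in Setup \ref{setup}. Take $\mathcal U$ as in Theorem \ref{thm--polytope}. Write $a=\sum_ic_ix_i$ with finitely many rational points $x_i\in\mathcal U$, where $c_i>0$ and $\sum_ic_i=1$. Then
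$$\bN=\sum_ic_i\bN(x_i).$$
Each $\bN(x_i)$ is b-nef$/S$ by Theorem \ref{thm--main} (i), and it has a b-Cartier multiple by Theorem \ref{thm--index}.
\end{proof}

\section{Examples}\label{sec--examples}

The first example shows that nefness is needed in Theorem \ref{thm--glue}. It places an example of Fulger \cite[Example 4.2]{bdff} on a transcendental curve.

\begin{exam}\label{exam--nonnef}
Let $Z=\PP^3$, and let $U\subset\CC^3$ be a small ball around the origin $o$. Let $C\subset U$ be the smooth curve parametrized by $(u,e^u-1,e^{u^2}-1)$. It lies in no algebraic surface. Blow up $C$, and then blow up one point over $o$. On the resulting model $U'$, let $E$ be the strict transform of the first exceptional divisor, and let $F$ be the second. The b-Cartier b-divisors $\overline F$ on $U$ and $0$ on $Z\setminus\{o\}$ agree on the overlap.

Suppose that $\overline F$ descends to the inverse image $Y_U$ of $U$ in some model $Y$ of $Z$. By Chow's theorem, $Y\to Z$ is an isomorphism outside a proper algebraic subset, hence over a general point of $C$. Take a common smooth model $W$ of $U'$ and $Y_U$. The strict transform $E_W$ of $E$ maps onto the strict transform of $C$ in $Y_U$, which is isomorphic to $C$. So every compact curve in $E_W$ is contracted in $Y_U$, and $\overline F$ has degree zero on it. But one such curve maps onto the line $E\cap F$, on which $F$ has degree $-1$. This is a contradiction.
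\end{exam}

Next, the model in Theorem \ref{thm--main} cannot always be chosen projective.

\begin{exam}\label{exam--nonproj}
Let $X=Z=S=\CC^3$ and $B=0$. Let $z_1,z_2,\dots$ be distinct points of a line $L$ with no accumulation point. Blow up $L$, and then blow up $k$ points over $z_k$ for each $k$. On the resulting model $Y$, let $E$ be the pullback of the first exceptional divisor, and let $F_k$ be the sum of the $k$ exceptional divisors over $z_k$. The divisor
$$M_Y:=-E-\sum_k\frac1{k+1}F_k$$
is positive on every curve contracted over $Z$. Put $\bM:=\overline{M_Y}$ and $D:=K_Z$, so that $\bN=\bM$.

By the rigidity lemma, a model $Z'$ to which $\bN$ descends dominates $Y$. The strict transform in $Z'$ of the first exceptional divisor is therefore a surface, flat over $L$, whose fiber over $z_k$ has at least $k+1$ components. A line bundle ample over $Z$ would have the same degree on all these fibers, and this degree would exceed every $k$. So $Z'\to Z$ is not projective.
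\end{exam}

The third example shows that ``b-Cartier'' cannot be replaced with ``$\QQ$-b-Cartier'' throughout Theorem \ref{thm--main} (iii).

\begin{exam}\label{exam--nqc}
Let $Z=S=\CC^2$ and $X=\PP^1\times Z$. Let $y$ be the coordinate of $\PP^1$, and put $H_0:=\{y=0\}$ and $H_\infty:=\{y=\infty\}$. Fix an irrational number $\alpha\in(0,1)$, rational numbers $\beta_k\in(\alpha,1)$ tending to $\alpha$, and distinct points $z_k\in Z$ with no accumulation point. Let $\phi\colon X'\to X$ be the blow-up of the points $(0,z_k)$, with the exceptional divisors $F_k$. Put
$$B:=(1-\alpha)H_0+\alpha H_\infty,\qquad \bM:=\overline{\phi^*H_\infty-\textstyle\sum_k\beta_kF_k}.$$
Then $\bM$ is b-nef$/Z$ and $\QQ$-b-Cartier, $(X,B+M)$ is generalized klt, and $K_X+B+M\sim_\RR0$.

Let $Q$ be a prime divisor over $z_k$ with log discrepancy $a_Q$, and let $m_Q$ be the order along $Q$ of the maximal ideal of $z_k$. Over a general point of $Q$, all the data are monomial in $y$ and a local equation of $Q$. So $t_Q$ is computed by the monomial valuations that give weight one to this equation and some weight $s$ to $y$. Weights $s<0$ give values larger than $a_Q$. Hence
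$$t_Q=\min_{s\geq0}\bigl(a_Q+\alpha s-\beta_k\min\{s,m_Q\}\bigr)=a_Q-(\beta_k-\alpha)m_Q.$$
For all other $Q$ we have $t_Q=a_Q$. Let $E_k$ be the exceptional curves of the blow-up of $Z$ at the points $z_k$. Then $\bN=\overline{-\sum_k(\beta_k-\alpha)E_k}$.

Suppose that $\bN=\sum_{i=1}^rc_i\bN_i$ with $c_i>0$ and with $\bN_i$ b-nef$/Z$ and $\QQ$-b-Cartier. Intersect with the strict transform of $E_k$ on a model to which all these b-divisors descend. We get $\beta_k-\alpha=\sum_ic_in_{ik}$ with $n_{ik}\in\QQ_{\geq0}$. In particular, $n_{ik}\to0$ as $k\to\infty$. Choose a $\QQ$-linear map $\lambda\colon\RR\to\RR$ with $\lambda(1)=0$ and $\lambda(\alpha)=-1$. Then $1=\sum_i\lambda(c_i)n_{ik}$ for all $k$, which is impossible.
\end{exam}

The last example concerns the polarization.

\begin{exam}\label{exam--elliptic}
Start with the product of an elliptic curve and $Z=S=\CC$, and perform a logarithmic transformation of order $k$ over each integer $k\geq2$. We obtain an elliptic fibration $f\colon X\to Z$ that is projective locally on $Z$. It has multiple fibers $f^*[k]=kF_k$, and $K_X=\sum_k(k-1)F_k$. Put $B:=0$, $\bM:=\overline{\sum_kF_k}$, and $D:=\sum_k[k]$. Then $\bM$ is b-Cartier and b-nef$/Z$, and $K_X+M=f^*D$. The threshold over $k$ is $1/k$, so
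$$\bN_Z=\sum_k\frac1k[k].$$
These coefficients lie in no finitely generated subgroup of $\RR$. Hence $\bN_Z$ is not a finite linear combination of Cartier divisors, and Theorem \ref{thm--main} (iii) fails if $f$ is only locally projective. Restricting $f$ to a small disc around $k$ gives a projective fibration with $d=p=1$ whose moduli part has denominator $k$. So $q$ in Theorem \ref{thm--index} cannot be chosen independently of $v$.
\end{exam}

\end{document}
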